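# Cross-Section Fluctuations in Unitary Scattering with Arbitrary Level and Width Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** For general level statistics and general partial-width distributions, cross-section correlations have been computed in the statistical Breit–Wigner model, which is not unitary and has no error estimate. Here they are derived for the unitary $S$ matrix built from the same random input. The only small parameter is $\rho$, essentially the largest transmission coefficient divided by the sum of all of them. The closed expressions have a proven error of relative order $\rho$, uniformly in the energy increment, in the coupling strengths, and from isolated to overlapping resonances. The departures from the Ericson limit are obtained separately, with a relative error of order $\rho^{1/2}$ at most. In all its moments the $S$ matrix is approximated by a Breit–Wigner sum plus an independent Gaussian process. The width in that sum exceeds the Weisskopf width by up to a factor of two. Elastic cross sections therefore contain a second Lorentzian, whose weight measures deviations from Porter–Thomas statistics and from spectral rigidity.

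## I. INTRODUCTION

A wave that stays for a long time inside a complex system leaves it with an amplitude that varies erratically with energy. Compound nuclei, microwave billiards and quantum dots are the standard examples [1,2]. Often only cross sections are measured, and information on the resonances must be drawn from their correlation function. That function involves four $S$-matrix elements. It depends strongly on the ratio of the Weisskopf width $\Gamma_W$ to the level spacing $d$.

Much is known when the levels are those of the Gaussian orthogonal ensemble (GOE) and the partial widths have a Porter–Thomas distribution. The two-point function [3], the third and fourth moments [4] and the distribution of an inelastic cross section [5] have been calculated exactly. The approach of that distribution to the Ericson limit has recently been worked out [6]. For $\Gamma_W\gg d$, correlations at different energies follow from asymptotic and semiclassical expansions [7,8]. In the intermediate region they have been approximated by a prescription tested on data [9].

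Other statistics are needed for systems that are not fully chaotic, and for tests of the Porter–Thomas law [10]. They are accommodated by the statistical Breit–Wigner (SBW) model [11]. Within it, Ericson, Dietz and Richter [12] obtained cross-section correlation functions for all $\Gamma_W/d$. They left two points as conjectures: that unitarity corrections are small when the observed channels carry a small share of the total width, and that the three- and four-level cluster functions can be dropped.

This article treats the unitary model with the same freedom in the level and width statistics, in the case that no channel dominates. All cluster functions are kept and the errors are bounded. The formulas are given in Secs. II C and III B and proved in the appendices. Section IV checks them against exact results and examines the two conjectures.

The method is to open the channels one at a time while the energy moves along a characteristic. This idea goes back to Marchenko and Pastur [13], and is used in recent work on products of resolvents [14]. The estimates needed here, at real energies and uniformly in $\Gamma_W/d$, are derived below.

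## II. FRAMEWORK

### A. Cross sections and irreducible correlations

We set $d=1$ and write the $S$ matrix of a system with $\Lambda$ channels as

$$S_{ab}=(1-t_a)\delta_{ab}-\sqrt{T_aT_b}\,A_{ab},\qquad T_a=t_a(2-t_a),\qquad \langle A\rangle=0. \tag{1}$$

The $T_a$ are the transmission coefficients. Semicolons denote joint cumulants. With $\sigma_{ab}=|S_{ab}-\delta_{ab}|^2$, the functions of interest are

$$C_{ab}(\epsilon)=\langle\sigma_{ab}(E);\sigma_{ab}(E+\epsilon)\rangle,\qquad C^{(2)}_{ab}(\epsilon)=\langle S_{ab}(E);S^*_{ab}(E+\epsilon)\rangle .$$

Let $A_1,A_2,A_3,A_4$ stand for $A_{ab}(E)$, $A^*_{ab}(E)$, $A_{ab}(E+\epsilon)$, $A^*_{ab}(E+\epsilon)$, and put $C^{(3)}(\epsilon)=\langle A_1;A_3;A_4\rangle$. Since $\langle A_1A_3\rangle=0$ (Sec. II B), one has the usual decomposition [9,12]

$$C_{ab}=|C^{(2)}_{ab}|^2+T_a^2T_b^2\langle A_1;A_2;A_3;A_4\rangle+2\delta_{ab}\,\mathrm{Re}\Big\{t_a^2C^{(2)}_{aa}+t_aT_a^3\big[C^{(3)}(\epsilon)+C^{(3)}(-\epsilon)\big]\Big\}. \tag{2}$$

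### B. The unitary resonance model

The model is

$$S=\frac{1-iK}{1+iK},\qquad K_{ab}(E)=\frac{\sqrt{\kappa_a\kappa_b}}{\pi}\sum_k\frac{\xi_{ak}\xi_{bk}}{E-E_k},\qquad 0<\kappa_c\le1, \tag{3}$$

with the sum cut off symmetrically at large $|E_k|$. We make two assumptions.

*Levels.* The $E_k$ form a stationary sequence of unit density. Each cluster function $Y_j$ is absolutely integrable over the level differences. The form factor $b(\tau)$ is the Fourier transform of $Y_2$. Poisson levels qualify. So do the GOE and the Gaussian unitary ensemble, by Young's inequality, since their $Y_j$ are sums of cyclic products of kernels that decay as the inverse distance [15]. Independent superpositions of such spectra also qualify.

*Amplitudes.* The real variables $\xi_{ck}$ are independent of each other and of the levels. Their distribution is symmetric with unit variance and may depend on $c$. Moments of each order are bounded uniformly in $c$. We put $u_c=\langle\xi_{ck}^4\rangle-3$, which vanishes in the Porter–Thomas case.

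Shift all energies in a product of unconjugated $S$-matrix elements by a common complex number. The average is analytic in the upper half plane and independent of the real part of the shift, hence constant. At infinity $iK\to\kappa$. This gives $\langle A_1A_3\rangle=0$ and $t_c=2\kappa_c/(1+\kappa_c)$. All values $0<T_c\le1$ are covered.

The couplings enter through

$$n=\sum_c t_c,\quad \Sigma=\sum_cT_c=2\pi\Gamma_W,\quad \Theta=\sum_ct_c^2=2n-\Sigma,\quad \Sigma_1=\sum_ct_cT_c,\quad \Sigma_2=\sum_cT_c^2 .$$

Note that $n\le\Sigma\le2n$. The small parameters are

$$\rho=\max_c t_c/n,\qquad \rho'=\rho\sqrt{1+n}\le\sqrt{2\rho}. \tag{4}$$

The channels that occur in a correlation function are called observed. We exclude extremely weak ones by requiring $t_a/n\ge\rho^{10}$; any fixed power would do.

All statements hold for $\rho$ below a fixed threshold. Constants in error terms depend only on the order of the correlation function and on the bounds assumed for the $Y_j$ and the amplitudes. They do not depend on the energies, on $\Lambda$, or on the $T_c$.

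### C. $S$-matrix correlations

Define

$$L=\frac1{\Sigma+2\pi i\epsilon},\qquad \ell=\frac1{2n+2\pi i\epsilon},\qquad B=\int_0^\infty d\tau\,[1-b(\tau)]\,e^{-\tau/\ell},\qquad W_a=2L+u_a\ell . \tag{5}$$

We write $B'$ for the integral $B$ with an extra factor $\tau$. A subscript $0$ denotes the value at $\epsilon=0$. While $L$ has the width $\Gamma_W$, the function $\ell$ has the width

$$\Gamma_*=\frac1\pi\sum_c\big(1-\langle S_{cc}\rangle\big),\qquad \Gamma_W\le\Gamma_*\le2\Gamma_W .$$

The Breit–Wigner sum of constant width $\Gamma_*$ is

$$\psi_{ab}(E)=\sum_k\xi_{ak}\xi_{bk}\,g(E-E_k)-\tfrac12\delta_{ab},\qquad g(x)=\frac1{n-2\pi ix}. \tag{6}$$

Let $\zeta$ be an independent centered complex Gaussian process with $\langle\zeta\zeta\rangle=0$ and

$$\langle\zeta_{ab}(E)\,\zeta^*_{a'b'}(E+\epsilon)\rangle=(\delta_{aa'}\delta_{bb'}+\delta_{ab'}\delta_{ba'})(L-\ell).$$

**Result 1.** *Take $s\ge2$ elements of $A$ at arbitrary energies, any of them conjugated. Then*

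$$\Big\langle\prod A\Big\rangle=\Big\langle\prod(\psi+\zeta)\Big\rangle+O\big(\rho'\,[n^{1-s}+n^{-s/2}]\big). \tag{7}$$

*For the two-point function, with $a\ne b$, the error is smaller:*

$$C^{(2)}_{ab}=T_aT_b\,[L+O(\rho/n)],\qquad C^{(2)}_{aa}=T_a^2\,[W_a+B+O(\rho/n)]. \tag{8}$$

The bracket in Eq. (7) is the natural size of an $s$th moment, so the relative error is $\rho'$. The cumulants of $\psi_{aa}$ are given by the cluster expansion

$$J_s=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}\int Y_{|\mathcal P|}(\{x_\beta\})\prod_{\beta\in\mathcal P}\Big[\langle\xi_a^{2|\beta|}\rangle\,dx_\beta\prod_{j\in\beta}g_j(x_\beta)\Big],\qquad Y_1=1. \tag{9}$$

Here $\mathcal P$ runs over the partitions of the $s$ labels, and $g_j(x)$ is $g$, or $g^*$, evaluated at the $j$th energy minus $x$. Below, $J_3$ refers to the labels $1,3,4$ of Sec. II A, and $J_4$ to $1,2,3,4$.

## III. CROSS-SECTION CORRELATION FUNCTIONS

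### A. Derivation of the irreducible functions

Number the unobserved channels $c=1,\dots,M$. In this subsection and in the appendices, $n$ and the other channel sums run over these channels only. Let $r_c=t_c/n$ and $H=\mathrm{diag}(E_k)$, and let $\xi_c$ be the vector with components $\xi_{ck}$. Define symmetric matrices in level space by

$$[F^{(c)}]^{-1}=1-\frac{2\pi i}{n}(E-H)+\sum_{c'\le c}\Big(\frac{2\kappa_{c'}}{n}\,\xi_{c'}\xi_{c'}^T-r_{c'}\Big). \tag{10}$$

The starting point $F^{(0)}=f=\mathrm{diag}[\,n\,g(E-E_k)]$ is the Breit–Wigner propagator. At $c=M$ the constant terms cancel, because $\sum_cr_c=1$. Block inversion of $1+iK$ then gives, exactly and on the observed channels,

$$nA=\varphi\,(1+\hat r\varphi)^{-1},\qquad \varphi_{ab}=\xi_a^TF^{(M)}\xi_b-\tfrac n2\delta_{ab},\qquad \hat r=\mathrm{diag}(r_a). \tag{11}$$

Opening one more channel, with $r=r_c$ and $\xi=\xi_c$, changes $F$ into

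$$F+\Delta F=\tilde F-\tilde r\,yy^T,\quad \tilde F=(F^{-1}-r)^{-1},\quad y=\tilde F\xi,\quad \tilde r=\frac r{1+r\chi},\quad \chi=\xi^T\tilde F\xi-\tfrac n2 . \tag{12}$$

The term linear in $r$ is $r(F^2-F\xi\xi^TF)$ and averages to zero. The mean of $F$ therefore hardly moves, while its fluctuations build up the process $\zeta$. Traces of products of $F$ and $F^*$ obey closed recursions, which are solved in Appendix B. The cumulants of $A$ follow from Eq. (11) in Appendix D.

### B. Energy representation

Let $h_{ab}=1+\Sigma_1L-t_a-t_b$.

**Result 2.** *(i) For $a\ne b$, $\ \langle A_1;A_2;A_3;A_4\rangle=I_{ab}+O(\rho'n^{-3})$, where*

$$\begin{aligned}I_{ab}={}&2L_0^2\,\mathrm{Re}\Big[\sum_{e=a,b}(1-T_e)W_e+h_{ab,0}^2B\Big]+2|L|^2\Big[\sum_{e=a,b}(1-T_e)W_{e,0}+|h_{ab}|^2B_0\Big]\\&+2L_0|L|^2(\Sigma_2L_0-2)+2(u_au_b+u_a+u_b)\,\ell_0|\ell|^2+\frac{B_0-\mathrm{Re}\,B}{2\pi^2\epsilon^2}.\end{aligned}\tag{13}$$

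*(ii) For distinct $a,b,b'$, $\ \langle\sigma_{ab}(E);\sigma_{ab'}(E+\epsilon)\rangle=T_a^2T_bT_{b'}[I_{abb'}+O(\rho'n^{-3})]$, where*

$$I_{abb'}=2L_0^2\,\mathrm{Re}\big[(1-T_a)W_a+h_{ab,0}h_{ab',0}B\big]+L_0|L|^2(\Sigma_2L_0-T_b-T_{b'}). \tag{14}$$

*(iii) For $a=b$, $\ \langle A_1;A_2;A_3;A_4\rangle=J_4+O(\rho'[n^{-2}+n^{-3}])$ and $C^{(3)}=Z+O(\rho'n^{-2})$, where*

$$\begin{aligned}Z={}&J_3+8(LL_0-\ell\ell_0)+4u_a(L\ell_0+\ell L_0-2\ell\ell_0)+BN_0+B_0N-2t_a(W_a+B)(W_{a,0}+B_0),\\N={}&2(L-\ell)+2\Sigma_1L^2+\Theta\,(u_a\ell^2+B').\end{aligned}\tag{15}$$

Inserting these expressions and Eq. (8) into Eq. (2) gives the complete correlation functions, with errors

$$O\big(\rho\,T_a^2T_b^2[n^{-2}+n^{-3}]\big)\quad(a\ne b),\qquad O\big(\rho\,T_a^4[n^{-1}+n^{-3}]\big)\quad(a=b). \tag{16}$$

Barring cancellations, the factors multiplying $\rho$ are the orders of magnitude of $C_{ab}(0)$. The relative error is thus $\rho$ for every $\Gamma_W/d$. The departure from the Ericson limit, which is $|C^{(2)}_{ab}|^2$ for $a\neq b$ and $2t_a^2\mathrm{Re}\,C^{(2)}_{aa}$ for $a=b$, is obtained with relative error $\rho'$ on its own scale.

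### C. Time representation

Under $\int d\epsilon\,e^{2\pi i\epsilon\tau}$, the ingredients of Eqs. (13) and (14) transform as

$$2\,\mathrm{Re}\,L=2\Sigma|L|^2\to e^{-\Sigma|\tau|},\qquad |L|^4\to\frac{1+\Sigma|\tau|}{4\Sigma^3}e^{-\Sigma|\tau|},\qquad 2\,\mathrm{Re}\,B\to[1-b(\tau)]e^{-2n|\tau|},$$

$$\frac{B_0-\mathrm{Re}\,B}{2\pi^2\epsilon^2}\to\int_{|\tau|}^\infty d\lambda\,(\lambda-|\tau|)[1-b(\lambda)]e^{-2n\lambda}.$$

For $\ell$, replace $\Sigma$ by $2n$. The correlation hole is therefore damped with $\Gamma_*$ and not with $\Gamma_W$. The error bounds carry over when the transform is taken with an integrable window in $\epsilon$.

## IV. ANALYTICAL TESTS AND COMPARISON WITH THE SBW MODEL

### A. Known limits

For weak channels $L=\ell$, and Eq. (13) becomes

$$I_{ab}=2L_0|L|^2\big(\langle\xi_a^4\rangle\langle\xi_b^4\rangle-3\big)+2L_0^2\,\mathrm{Re}\,B+2|L|^2B_0+\frac{B_0-\mathrm{Re}\,B}{2\pi^2\epsilon^2}.$$

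Its Fourier transform is the function $\tilde{\mathcal F}_4+\tilde{\mathcal G}_4$ of Ref. [12] at constant total width, divided by $T_a^2T_b^2$.

For GOE levels, Porter–Thomas widths and $n\gg1$, the level terms are negligible and

$$I_{ab}=2L_0|L|^2\Big(6-4T_a-4T_b+\frac{\Sigma_2}{\Sigma}\Big),\qquad Z=8(1-t_a)LL_0 . \tag{17}$$

Corrections of this kind are known at $\epsilon=0$ [4,6].

If in addition all $T_c=1$, then $S$ belongs to the circular orthogonal ensemble [16]. There $\langle\sigma_{ab}\rangle=1/(\Lambda+1)$ and $\langle\sigma_{ab}^2\rangle=2\langle\sigma_{ab}\sigma_{ab'}\rangle=2/[\Lambda(\Lambda+3)]$. These moments give the fourth cumulants $-2/\Lambda^3$ and $-1/\Lambda^3$ at leading order, in agreement with Eqs. (13) and (14). The mean cross section shows that the error of order $\rho$ in Eq. (8) is attained.

### B. Flux conservation

A check for general statistics comes from $\sum_c|S_{ac}|^2=1$, whose covariance with $\sigma_{ab}$ must vanish. For $n\gg1$, Eq. (14) gives

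$$\sum_{b'}T_{b'}I_{abb'}\simeq-T_b|L|^2+2(1-t_a)L_0\,\mathrm{Re}\big[(1-t_a)W_a+h_{ab,0}B\big].$$

After multiplication by $T_a^2T_b$, the first term cancels $|C^{(2)}_{ab}|^2$. The second cancels the covariance of $\sigma_{ab}$ with $|S_{aa}|^2$, because Eqs. (11), (D1) and (D2) yield

$$\langle A_{ab,1};A_{ab,2};A_{aa,4}\rangle\simeq L_0[(1-t_a)W_a+h_{ab,0}B].$$

The sum rule thus holds identically in $\epsilon$, $u_a$, $b(\tau)$ and the $T_c$.

### C. The two conjectures

We compare with the SBW model at constant total width $\Gamma_W$, with all $Y_j$ kept.

*Unitarity.* Each term of Result 2 differs from its SBW counterpart by $O(\max t_c)=O(\rho n)$ times its scale. This lies within the errors (16). For the GOE, $|1-b(\tau)|\le C\min(1,|\tau|)$, so replacing $\Gamma_*$ by $\Gamma_W$ changes $B$ by $O(\rho/n)$. For GOE levels and Porter–Thomas widths, the unitarity corrections to the complete function are therefore of relative order $\rho$. This confirms the conjecture in that case.

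It does not extend to other statistics. For $n\gg1$,

$$C_{aa}(\epsilon)\simeq2t_a^2T_a^2\,\mathrm{Re}\left[\frac2{2\pi(\Gamma_W+i\epsilon)}+\frac{u_a+1-b(0)}{2\pi(\Gamma_*+i\epsilon)}\right], \tag{18}$$

whereas the SBW model has $\Gamma_W$ in both terms. With GOE levels, exponentially distributed widths ($u_a=-1$) and all $T_c=1$, the variance is $3/\Lambda$ instead of $2/\Lambda$. The ratio persists as $\Lambda\to\infty$.

Nor does it extend to the irreducible parts, even for standard statistics. At $T_c=1$ the SBW model gives $+12/\Lambda^3$ and $+4/\Lambda^3$ for the two cumulants of Sec. IV A. Both have the wrong sign.

*Cluster functions.* $Y_3$ and $Y_4$ do not occur in Eqs. (13) and (14), so dropping them is justified for inelastic scattering. They do occur in $J_3$ and $J_4$. For the GOE the integrals of $Y_2,Y_3,Y_4$ are $1,2,6$ [15]. With Porter–Thomas widths and $n\gg1$, Eq. (9) then gives $J_3\propto15-9+2=8$ and $J_4\propto105-87+36-6=48$. Without $Y_3$ and $Y_4$ one would obtain $6$ and $18$. The omission changes the elastic irreducible functions at leading order.

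## V. CONCLUSION

Three things have been established.

(i) Cross-section correlations of a unitary $S$ matrix are given in closed form for general level and width statistics, with an error of relative order $\rho$ for all $\Gamma_W/d$.

(ii) The departures from the Ericson limit are given at leading order, including the terms required by flux conservation.

(iii) Non-Gaussian amplitudes and level fluctuations bring in a second width $\Gamma_*$. A test of the Porter–Thomas law based on elastic correlations must allow for it when the channels are strong.

The result is asymptotic in $\rho$. It does not provide an exact solution for a few channels, and the constants in the error bounds have not been evaluated. The elastic fourth cumulant is determined only to the accuracy needed in Eq. (2).

## APPENDIX A: CONVENTIONS AND AN A PRIORI BOUND

### 1. Conventions

We first keep only the levels with $|E_k|\le R$ and drop terms that vanish as $R\to\infty$. The limit can be taken at the end, since $K$ converges in probability and $S$ is bounded.

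Restoring the observed channels in the channel sums changes these by $O(\rho n)$. Since $\partial_ng=-g^2$, this changes each term of Results 1 and 2 by $O(\rho)$ times its scale. We use throughout $r_c\le\rho$, $\sum r_c^2\le\rho$ and $\rho n\le1$.

Labels $i,j$ specify an energy and whether the conjugate is taken. Even numerical labels are conjugated. A pair is *mixed* if exactly one member is conjugated. For a mixed pair, $L_{ij}$ is $L$ at the energy of the conjugated member minus that of the other. The same holds for $\ell,B,B',W$. For other pairs these symbols are zero.

For a random quantity, $U=O(v)$ means $\langle|U|^q\rangle\le C_qv^q$ for every $q$. If $v$ depends on $F$, the average is at fixed $F$. *Centered* means that the average over the new vector $\xi$ vanishes. We write $\|\cdot\|_p$ for Schatten norms and $\|\cdot\|$ for the operator norm. Three facts are used.

**(a)** For a fixed matrix $P$, one has $\xi_a^TP\xi_b=\delta_{ab}\mathrm{tr}P+O(\|P\|_2)$ [17]. Also $(\sum_k|(P\xi)_k|^4)^{1/4}=O(\|P\|_4)$, because $\sum_k(PP^\dagger)_{kk}^2\le\|P\|_4^4$.

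**(b)** A martingale with increments $O(v_c)$ has maximum $O((\sum v_c^2)^{1/2})$. This holds for scalars and for arrays in the entrywise 2-norm or 4-norm [18].

**(c)** Let $x_{i\dots j}=\mathrm{tr}(f_i\cdots f_j)$ and $m_j=\mathrm{tr}f_j-n/2$. By the cluster expansion (9) and Hölder's inequality, all joint cumulants of order at least two of these sums are $O(n)$. Fourier transformation gives

$$\langle m_j\rangle=0,\qquad\langle m_im_j\rangle=n^2B_{ij},\qquad\langle m_ix_{jj}\rangle=n^3B'_{ij}.$$

For a mixed pair, $f_if_j=n\ell_{ij}(f_i+f_j)$.

The Hermitian parts of $F^{-1}$ and $\tilde F^{-1}$ are nonnegative. Hence $|1+r\chi|\ge\frac12$, so that $|\tilde r|\le2r$ and $|\tilde r-r|\le2r^2|\chi|$. For the same reason the expansion

$$nA=\varphi-\varphi\hat r\varphi+\varphi\hat r\varphi\hat r\varphi-\cdots \tag{A1}$$

may be stopped after $p$ terms, with a remainder at most $2\rho^p\|\varphi\|^{p+1}$.

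### 2. The bound

Put $\delta_j=\mathrm{tr}F_j-n/2$ and

$$Q=\sum_j\big(\|F_j\|_2^2+\|F_j\|_{12}^{12}+|\delta_j|^2\big).$$

Then $\|F_j\|_p^p\le Q$ for $2\le p\le12$. We freeze the recursion as soon as $Q>\rho^{-4/3}$ or some $\|F_j\|_2^2>2/\rho$. We claim that, at every step,

$$\langle Q^q\rangle\le C_q(n+n^q),\qquad q\ge1. \tag{A2}$$

This holds initially by (c). Before freezing we have $\|F\|\le\rho^{-1/9}$, $r\|F\|_2^2\le2$ and $\chi=O(Q^{1/2})$, with $Q^{1/2}\le\rho^{-2/3}$. Insert Eq. (12) into $\mathrm{tr}(FF^\dagger)^p$ for $p=1$ and $6$. There are three kinds of terms.

- Terms linear in $r$ have the form $r(\mathrm{tr}P-\xi^TP\xi)$, where $P$ has $2p+1$ factors. They are centered and $O(r\|F\|Q)=O(r^{1/2}Q)$.
- Their corrections, from $\tilde F-F$ and $\tilde r-r$, are $O(r^2\|F\|[\|F\|+\rho^{-2/3}]Q)=O(rQ)$.
- A term with $s\ge2$ factors $yy^T$ is a product of $s$ quadratic forms, of lengths $l_i\ge2$ with $\sum l_i=2p+s$. By (a) and Hölder's inequality it is $O(r^s\|F\|_2^{2s-2}\|F\|_{2p+2-s}^{2p+2-s})=O(rQ)$.

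Similarly, $\Delta\delta$ is the centered term $r(\mathrm{tr}F^2-\xi^TF^2\xi)=O(r^{1/2}Q^{1/2})$ plus a term $O(rQ^{1/2})$.

Thus $\Delta Q$ is a centered $O(r^{1/2}Q)$ plus $O(rQ)$. For integer $q$, one step multiplies $\langle Q^q\rangle$ by at most $1+C_qr$. Since $\sum r_c=1$, this proves (A2) for integer $q$. Other $q$ follow by interpolation.

## APPENDIX B: TRACES AND DIAGONAL ELEMENTS FOR $n\ge1$

### 1. Leading order

Here $Q=O(n)$. Let $X_{i\dots j}=\mathrm{tr}(F_i\cdots F_j)$, with two to four factors. Insert Eq. (12) and replace quadratic forms by traces, using (a). This gives

$$\Delta X=\sum_{|\alpha|\ge2}(-r)^{|\alpha|}\prod_{\rm arcs}X_{\rm arc}+\text{centered }O(rn^{1/2})+O(r^2n^{3/2}). \tag{B1}$$

The set $\alpha$ lists the positions at which $yy^T$ is inserted. An arc runs cyclically from one element of $\alpha$ to the next and includes both ends. For two factors the sum is $r^2X_{ij}^2$.

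Let the sums $\Theta,\Sigma_1,\Sigma_2$ run up to the current step, and let $1/L=1/\ell-\Theta$. Define

$$\begin{aligned}&\bar X_{ij}=n^2L_{ij},\qquad \bar X_{123}=n^3L_{12}L_{23},\qquad \bar X_{1324}=n^4L_{14}L_{23}(L_{12}+L_{34}),\\&\bar X_{1234}=n^4L_{12}L_{23}L_{34}L_{14}\big(L_{12}^{-1}+L_{34}^{-1}+\Sigma_2\big).\end{aligned}\tag{B2}$$

Put $\bar X=0$ if no pair is mixed. The other traces that we need follow by relabeling and conjugation.

By (c), these functions start at $\langle x\rangle$. They satisfy the deterministic part of (B1) up to $O(r^2n)$, since $\Delta L\simeq t^2L^2$. For $\bar X_{1234}$, the adjacent pairs in $\alpha$ account for the change of the four factors $L$. The opposite pairs, the triples and the quadruple add $2t^2-4t^3+t^4=T^2-2t^2$ to the bracket, as required.

Let $\eta=X-\bar X$, which is initially $O(n^{1/2})$. In its recursion, $\eta$ is multiplied by $r^2$ times a sum of two-factor traces. That coefficient is bounded by $Cr$ before freezing. The remaining drift involves shorter traces or is $O(r^2n^{3/2})$. Gronwall's inequality, (b) and induction on the length give

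$$X=\bar X+O(n^{1/2}),\qquad\langle X\rangle=\bar X+O(\rho n^{3/2}). \tag{B3}$$

The second relation holds because $\langle\eta\rangle$ starts at zero and has drift $O(r^2n^{3/2})$.

Now $|\bar X_{ij}|\le n\le1/\rho$. By (A2), (B3) and Markov's inequality, freezing has probability $O(\rho^q)$ for every $q$. On that event the frozen quantities have moments polynomial in $1/\rho$, and $|nA_{ab}|\le C\rho^{-10}$. Freezing can therefore be ignored, both in (B3) and from now on.

### 2. Dependence on the levels

We write $U\doteq U'+O(v)$ if $U-U'$ is the sum of a term $O(v)$ and a term $O(\sqrt{\rho n})$ whose average at fixed levels vanishes. Diagonals are measured in the entrywise 2-norm. Let $V=\Theta/n^2\le\rho$. Let $D_{ij}=L_{ij}/\ell_{ij}$ for a mixed pair and $D_{ij}=1$ otherwise. Then

$$X_{12}\doteq n^2L_{12}+nL_{12}(1+\Sigma_1L_{12})(m_1+m_2)+O(\rho n),\qquad X_{13}\doteq x_{13}+O(\rho n), \tag{B4}$$

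$$\mathrm{diag}(F_iF_j)\doteq D_{ij}f_if_j+O(\rho n), \tag{B5}$$

$$\mathrm{diag}\,F_j\doteq f_j+Vm_jf_j^2+O(\rho n^{1/2}),\qquad\delta_j\doteq m_j+Vm_jx_{jj}+O(\rho n^{1/2}), \tag{B6}$$

$$\sum_{k\ne l}|F_{kl}|^4=O(\rho n). \tag{B7}$$

In each case the centered part of an increment is $O(rn^{1/2})$ by (a). By (b) these parts sum to $O(\sqrt{\rho n})$. It remains to compute the drifts, that is, the averages over $\xi$.

Since $\chi$ and $X_{jj}$ are $O(n^{1/2})$, the drift of $\delta_j$ is $O(r^2n)$. Hence $\delta_j=m_j+O(1)$.

Using $\tilde r=r-r^2\chi+O(r^3n)$, the drift of $X_{ij}$ is

$$r^2X_{ij}^2+r^2(\delta_iX_{iij}+\delta_jX_{ijj})-r^3(\delta_i+\delta_j)X_{ij}^2+O(r^2n).$$

For an unmixed pair this is $O(r^2n)$. For a mixed pair, (B3) shows that $\eta$ has the drift

$$2t^2L\,\eta+n(t^2-t^3)L^2(m_1+m_2)+O(r^2n).$$

Its initial value is $n\ell(m_1+m_2)$. Divide by $(L/\ell)^2$, which is bounded above and below, and sum over the steps. Since $1/\ell+\sum(t^2-t^3)=1/L+\Sigma_1$, this gives (B4).

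The drift of $\mathrm{diag}(F_iF_j)$ is $r^2\bar X_{ij}\,\mathrm{diag}(F_iF_j)+O(r^2n)$, the first term coming from the double insertion of $yy^T$. Division by $D_{ij}$ gives (B5).

The drift of $F$ itself is

$$r^2\big[\delta\,F^2+F^3+u_cF(\mathrm{diag}\,F)F\big]+\text{remainder}. \tag{B8}$$

The diagonal and the trace of the remainder are $O(r^3n^{3/2})$. For the trace one uses $y^Ty=O(n^{1/2})$. The diagonals of the second and third terms in the bracket are $O(n^{1/2})$. Together with (B5), this gives the first part of (B6).

The traces of these two terms are $X_{jjj}$ and $u_c\sum_kF_{kk}(F^2)_{kk}=u_cx_{jjj}+O(n^{1/2})$. Both are $O(n^{1/2})$. Since $X_{jj}=x_{jj}+O(1)$ by (B4), the second part of (B6) follows.

Finally, in the entrywise 4-norm $\Delta F$ is a centered $O(rn^{1/2})$ plus $O(r^2n)$. Thus $F-f=O(\sqrt{\rho n})$ in that norm, which proves (B7).

## APPENDIX C: PROOF OF EQ. (7)

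Define $\varphi$ at each step as in Eq. (11). Initially $\varphi=n\psi$. Always $\varphi=O(Q^{1/2})$, and

$$\Delta\varphi_{ab}=r\,\xi_a^TF\tilde F\xi_b-\tilde r\,(\xi_a^Ty)(y^T\xi_b).$$

*Case $n\le1$.* Freezing implies $Q>1/\rho$. By (A2) it contributes $O(\rho^qn)$ to any moment, for every $q$. The increment $\Delta\varphi$ is a centered $O(rQ)$ plus $O(r^2Q^{3/2})$. By (A2), each step changes a moment of order $s\ge2$ by $O(r^2n)$, and the total change is $O(\rho n)$.

The nonlinear terms of (A1) also contribute $O(\rho n)$. The process $n\zeta$ has covariance $O(\rho n^2)$ and is negligible. Division by $n^s$ gives Eq. (7).

*Case $n\ge1$.* Now $\Delta\varphi=O(rn)$. Its drift is $r^2\delta\,\xi_a^TF^2\xi_b+O(r^2n)=O(r^2n)$. The covariance over $\xi$ of two increments is

$$\begin{aligned}&r^2\big[(\xi_a^TF_iF_j\xi_{a'})(\xi_b^TF_iF_j\xi_{b'})+(a'\leftrightarrow b')\big]+O(r^2n^{3/2})\\&\qquad=(\delta_{aa'}\delta_{bb'}+\delta_{ab'}\delta_{ba'})\,\Delta\bar X_{ij}+O(r^2n^{3/2}).\end{aligned}$$

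The kernel $\Delta L$ is positive semidefinite, because $L$ is the Fourier transform of an exponential whose decay rate decreases at each step. We may therefore replace the increments one at a time, starting with the last, by independent Gaussian increments with this covariance.

In a moment of order $s$, the drift and the covariance error each cost $O(r^2n^{(s+1)/2})$. Terms of order $p\ge3$ in the increment cost $(rn)^pn^{(s-p)/2}$, which is no larger. The Gaussian increments add up to $n\zeta$, so

$$\Big\langle\prod\varphi\Big\rangle=n^s\Big\langle\prod(\psi+\zeta)\Big\rangle+O(\rho n^{(s+1)/2}). \tag{C1}$$

The nonlinear terms of (A1) are within the same error. This proves Eq. (7).

## APPENDIX D: PROOF OF EQ. (8) AND RESULT 2

### 1. Cumulants of $\varphi$ for $n\ge1$

At fixed $F$, a cumulant of $s\ge2$ elements of $\varphi$ is a sum over connected graphs with $s$ edges. Each edge carries a matrix $F_j$. Each vertex has even degree, and carries a summed level index and the amplitude cumulant of that order.

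Such a graph has an Euler tour. Coincidences of indices along the tour can be enforced by inserting diagonal matrices of random signs and averaging over the signs. Hölder's inequality then bounds the graph by $\prod\|F_j\|_s=O(n)$.

We average over $F$ with the law of total cumulance [19], using (B3)–(B7). The martingale terms drop out at first order, since their average at fixed levels vanishes. The errors are $O(\rho n)$ in second cumulants and $O(\rho n^{3/2})$ in third and fourth cumulants. They are not displayed below.

The conditional mean of $\varphi_{ab}$ is $\delta$ for $a=b$ and zero otherwise. The conditional covariance is $X_{ij}$ for $a\ne b$. For $a=b$ it is $2X_{ij}+u_aG_{ij}$, where $G_{ij}=\sum_k(F_i)_{kk}(F_j)_{kk}$. By (B6),

$$G_{12}=n^2\ell_{12}+n\ell_{12}(1+\Theta\ell_{12})(m_1+m_2)+O(\rho n),\qquad G_{13}=x_{13}+O(\rho n),$$

apart from terms $O(\rho^{1/2}n)$ with zero mean at fixed levels. It follows that, for $a\ne b$,

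$$\langle\varphi_{ab,i};\varphi_{ab,j}\rangle=n^2L_{ij},\qquad\langle\varphi_{aa,i};\varphi_{ee,j}\rangle=n^2(\delta_{ae}W_{a,ij}+B_{ij}). \tag{D1}$$

Next, for arbitrary energies,

$$\begin{aligned}\langle\varphi_{ee,1};\varphi_{ab,3};\varphi_{ab,4}\rangle&=(\delta_{ea}+\delta_{eb})\Big\langle2X_{134}+u_e\sum_k(F_1)_{kk}(F_3F_4)_{kk}\Big\rangle+\langle\delta_1;X_{34}\rangle\\&=n^3L_{34}\big[(\delta_{ea}+\delta_{eb})W_{e,14}+(1+\Sigma_1L_{34})B_{14}\big],\\\langle\varphi_{ab,1};\varphi_{bb',2};\varphi_{b'a,3}\rangle&=\langle X_{123}\rangle=n^3L_{12}L_{23}.\end{aligned}\tag{D2}$$

The fourth cumulant of $\varphi_{ab}$ equals

$$2\langle X_{1234}+X_{1324}+X_{1243}\rangle+u_au_b\Big\langle\sum_{kl}\prod_j(F_j)_{kl}\Big\rangle+\sum_{(ij)(i'j')}\Big[(u_a+u_b)\Big\langle\sum_k(F_iF_j)_{kk}(F_{i'}F_{j'})_{kk}\Big\rangle+\langle X_{ij};X_{i'j'}\rangle\Big],$$

where the last sum runs over the three pairings. At the energies of Sec. II A we have $\mathrm{Re}\,L=|L|^2/L_0$, $\langle x_{1234}\rangle=2n^4\ell_0|\ell|^2$ and $x_{13}=n(m_3-m_1)/(2\pi i\epsilon)$. The cumulant divided by $n^4$ is therefore

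$$\begin{aligned}&L_0|L|^2(12+2\Sigma_2L_0)+2(u_a+u_b)(L_0^2\,\mathrm{Re}\,\ell+\ell_0|L|^2)+2(u_au_b+u_a+u_b)\ell_0|\ell|^2\\&+2L_0^2(1+\Sigma_1L_0)^2\,\mathrm{Re}\,B+2|L|^2|1+\Sigma_1L|^2B_0+\frac{B_0-\mathrm{Re}\,B}{2\pi^2\epsilon^2}.\end{aligned}\tag{D3}$$

If labels $3,4$ carry the channels $ab'$, the cumulant is instead

$$\langle X_{1234}+X_{1243}\rangle+u_a\Big\langle\sum_k(F_1F_2)_{kk}(F_3F_4)_{kk}\Big\rangle+\langle X_{12};X_{34}\rangle .$$

Divided by $n^4$, this is

$$2L_0^2\,\mathrm{Re}\big[W_a+(1+\Sigma_1L_0)^2B\big]+\Sigma_2L_0^2|L|^2. \tag{D4}$$

Finally, we need some bounds. By (B6), $\langle\varphi\rangle=O(1)$. By (C1), a cumulant of order $s\ge3$ is $O(n^{(s-1)/2})$.

A fifth cumulant with at most one diagonal element is even $O(n^{3/2})$. Only the block sizes $(5)$, $(4,1)$, $(3,2)$ and $(2,2,1)$ occur in its total cumulance formula. Blocks of size one or two fluctuate by $O(n^{1/2})$, and larger blocks are $O(n)$.

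### 2. Nonlinear terms

Insert (A1) and express cumulants of products as sums over connected partitions [19]. A term with $p$ factors $\hat r$ in a cumulant of order $s$ is $O(\rho^pn^{(s+p)/2})$. It lies within the stated errors if $p\ge2$ for $s=2,3$, or if $p\ge3$ for $s=4$.

By the bounds just given, only the following products remain beyond $p=0$:

- none for $s=2$, which proves Eq. (8);
- two pair cumulants for $s=3$, $p=1$;
- a pair times a triple for $s=4$, $p=1$;
- three pairs for $s=4$, $p=2$.

A cubic term of (A1) would have to be paired with all three other labels. One of those pairs is unmixed, so it does not contribute.

*Part (i).* The quadratic term is $-\varphi_{ab}(r_a\varphi_{aa}+r_b\varphi_{bb})$. Let $\theta=t_a+t_b$. By (D1) and (D2), one such insertion adds to (D3)

$$-4L_0^2\,\mathrm{Re}\Big[\sum_et_eW_e+\theta(1+\Sigma_1L_0)B\Big]-4|L|^2\Big[\sum_et_eW_{e,0}+\theta\,\mathrm{Re}(1+\Sigma_1L)B_0\Big].$$

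Two insertions add

$$2L_0^2\,\mathrm{Re}\Big[\sum_et_e^2W_e+\theta^2B\Big]+2|L|^2\Big[\sum_et_e^2W_{e,0}+\theta^2B_0\Big].$$

With $2t_e-t_e^2=T_e$, the sum is Eq. (13).

*Part (ii).* Reversing the sign of $\xi_b$ shows that the covariance is proportional to the fourth cumulant alone. The diagonal insertions change the bracket in (D4) into the one in Eq. (14).

In addition, $nA_{ab}$ contains $-r_{b'}\varphi_{ab'}\varphi_{b'b}$. Inserted at label $1$, at label $2$, or at both, this term contributes $(-2t_{b'}+t_{b'}^2)L_0|L|^2=-T_{b'}L_0|L|^2$. The corresponding term of $nA_{ab'}$ contributes $-T_bL_0|L|^2$. All other combinations contain a vanishing pair. This gives Eq. (14).

*Part (iii).* The statement on the fourth cumulant follows from Eq. (7). The third cumulant of $\varphi_{aa}$ is

$$\Big\langle8X_{134}+4u_a\sum_{\rm cyc}\sum_k(F_i)_{kk}(F_jF_l)_{kk}+v_a\sum_k\prod_j(F_j)_{kk}\Big\rangle+\sum_{\rm cyc}\langle\delta_i;2X_{jl}+u_aG_{jl}\rangle+\langle\delta_1;\delta_3;\delta_4\rangle,$$

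where $v_a$ is the sixth cumulant of $\xi_{ak}$. With $F=f$ this expression equals $n^3J_3$. Subtract that value and divide by $n^3$.

- The first average gives $8(LL_0-\ell\ell_0)+4u_a(L\ell_0+\ell L_0-2\ell\ell_0)$.
- The covariances give $BN_0+B_0N$, except for the terms containing $B'$.
- By (B6) and (c), the last cumulant supplies those terms, $\Theta(BB'_0+B_0B')$.

The insertion $-r_a\varphi_{aa}^2$ contributes only at label $4$, where it gives $-2t_a(W_a+B)(W_{a,0}+B_0)$. This proves Eq. (15).

### 3. The case $n\le1$

By Appendix C, the cumulants of $A$ of order $s=2,3,4$ equal those of $\psi$ up to $O(\rho n^{1-s})$. The cumulants of $\psi$ follow from the calculation of Sec. D 1 with $F=f$.

They are thus given by Eqs. (8) and (13)–(15), with $L$ replaced by $\ell$ and with $t_e$, $T_e$, $\Theta$, $\Sigma_1$, $\Sigma_2$ set to zero inside the brackets of Eq. (8) and in $I_{ab}$, $I_{abb'}$, $Z$. That replacement changes each expression by $O(\max t_c)=O(\rho)$ times its scale. This completes the proof.
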